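\documentclass[aps,prd,nofootinbib,11pt]{revtex4}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Ge}{\Gamma_{\rm eff}}
\newcommand{\qm}{q_{\rm min}}
\newcommand{\qM}{q_{\rm max}}

\begin{document}
\title{How spectators slow down the inflaton.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The non-linear, non-local mean field equation of an inflaton coupled to scalar spectators is solved during slow roll with controlled errors. We allow a general potential, a general field dependent spectator mass $M(\varphi)$ and a quasi de Sitter background. We prove that slow roll solutions exist for all time and that the memory of the spectators reduces to a Coleman-Weinberg force and a \emph{local} friction. In de Sitter space the friction coefficient per spectator is $\Ge=(\partial_\varphi M^2)^2\,\G/8\pi^2H$. The function $\G$ of the spectator mass is given by an explicit integral and is strictly positive. The remainder is of second order in slow roll, uniformly in the number of e-folds $N_e$, and neither $M^2/H^2$ nor $\Ge/H$ needs to be small. The factor $e^{\Upsilon N_e^2}$ recently obtained from the linearized equation is shown to come from a comoving ultraviolet cutoff. With covariant counterterms the linearized equation has an exact solution $e^{-\Delta N_e}$, for both bosonic and fermionic spectators. We also obtain the number of spectators produced by a constant condensate to all orders in the coupling.
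\end{abstract}

\maketitle

\section{Introduction}

The fields that the inflaton excites during reheating are already coupled to it during inflation. Their fluctuations depend on the past values of the inflaton condensate $\varphi$, so the condensate obeys an equation of motion with memory. In applications the memory is usually replaced by an effective potential and a friction term. Whether this is legitimate has been debated for a long time\cite{lawrie,cao}.

Boyanovsky\cite{boy} recently studied this question in de Sitter space, for a conformally coupled massless scalar with interaction $\lambda\varphi\sigma^2$ and a massless fermion with Yukawa coupling $y$. He linearized the one loop equation, resummed its secular terms and found
\be \varphi=\varphi^{(0)}\,e^{\Upsilon N_e^2}~~;~~\Upsilon=-\frac{\lambda^2}{24\pi^2H^2}~(\mathrm{bosons})~~;~~\Upsilon=\frac{y^2}{12\pi^2}~(\mathrm{fermions})\,,\label{sud}\ee
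where $\varphi^{(0)}$ is the uncoupled solution. He concluded that a local friction term is unreliable. He also wrote down a non-linear mean field equation, and left open both its solution and the effect of departures from de Sitter space. The non-linear regime matters, since linearization requires $\lambda\varphi\ll H^2$.

The closest other work is that of Cerne and Suyama\cite{cerne}. At second order in the interaction they replaced the memory by the first term of a Taylor expansion, evaluated its coefficient numerically and reported a \emph{negative} friction. Markovian equations for slowly varying condensates were derived in ref.\cite{buldgen}. Loop corrections on slow roll backgrounds were obtained with approximate mode functions in refs.\cite{herranen,kyriazis}, and for a scaling solution in power law inflation in ref.\cite{glavan}. To our knowledge there is no bound on the difference between the solutions of the non-local equation and those of a local one. Such a bound is needed to exclude small errors that accumulate as in (\ref{sud}).

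\vspace{1mm}
\textbf{Main objectives:} We aim \textbf{i:)} to control the response of the spectators to a slowly varying mass without expanding in that mass, \textbf{ii:)} to find the origin of the double logarithms in (\ref{sud}), and \textbf{iii:)} to solve the self-consistent mean field equation with an error that is uniform in time.

\vspace{1mm}
\textbf{Summary of Results:}
\begin{itemize}
\item Our main result is that, for $n$ scalar spectators in de Sitter space, slow roll solutions of the full mean field equation exist for all time and obey
\be \frac{d^2\varphi}{dt^2}+\big[3H+\Ge(\varphi)\big]\frac{d\varphi}{dt}+\partial_\varphi V_{\rm eff}=\mathrm{remainder}~~;~~\Ge=\frac{n\,(\partial_\varphi M^2)^2}{8\pi^2H}\,\G(q)\,.\label{mainintro}\ee
Here $qH^2=M^2(\varphi)+\xi R$ may vary over any fixed positive range. After an exponentially decaying transient the remainder is one order higher in slow roll than the friction term, for arbitrarily many e-folds. The result holds for weak and for strong friction. It extends to quasi de Sitter backgrounds with one additional local force.

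\item The function $\G$ is a moment of the known K\"all\'en-Lehmann measure of $\sigma^2$. It is positive for every mass and does not depend on the renormalization scheme. It equals $\pi^2/12-1/2$ for a conformal scalar, and behaves as $9/4q^3$ for light and $1/8q$ for heavy spectators.

\item Both values of $\Upsilon$ in (\ref{sud}) are reproduced by letting the renormalization scale redshift. At fixed physical scale the linearized equation is solved exactly by $e^{-\Delta N_e}$.

\item The number density of spectators produced by a constant condensate is $\lambda\varphi H\,\nu\cot(\pi\nu)/12\pi^2$, with $\nu^2=1/4-2\lambda\varphi/H^2$. Its lowest order is the result of ref.\cite{boy}.
\end{itemize}

The article is organized as follows. Section (\ref{sec:model}) sets up the renormalized mean field equation, and section (\ref{sec:resp}) obtains the response of the spectators. Section (\ref{sec:lin}) treats the linearized problem. The main result is stated and proved in section (\ref{sec:main}). Section (\ref{sec:part}) concerns particle production, and sections (\ref{sec:disc},\ref{sec:conc}) contain a discussion and the conclusions. Two appendices supply the bounds on the mode functions and the memory kernel.

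\section{Inflaton and spectators: the mean field equation}\label{sec:model}

We consider $n$ real spectators $\sigma_i$ with action
\be S=\int d^4x\sqrt{|g|}\,\Big\{\frac12(\partial\varphi)^2-V+\frac12\sum_{i=1}^n\Big[(\partial\sigma_i)^2-\big(M^2(\varphi)+\xi R\big)\sigma_i^2\Big]\Big\}\,.\ee
The potential $V$ may depend on $\varphi$ and on the Ricci scalar $R$, as renormalization requires. The bosonic model of ref.\cite{boy} has $n=1$, $\xi=1/6$, $M^2=2\lambda\varphi$ and $V=m^2\varphi^2/2$. As in that reference, the inflaton is a homogeneous condensate and the spectators are quantized in its presence. This is the leading order of the $1/n$ expansion\cite{ramsey}.

The background is spatially flat. We write its scale factor in conformal time as
\be a=-\frac{1}{h\,\eta}~~;~~N=\ln\frac{\eta_0}{\eta}~~;~~\ell=\frac{\dot h}{h}\,,\ee
where \emph{dots denote derivatives with respect to $N$}. The Hubble rate is $H=h(1-\ell)$. In de Sitter space $h=H$ and $N=N_e$. The mode functions of $a\sigma_i$ obey
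\be \Big[\frac{d^2}{d\eta^2}+k^2+\frac{u}{\eta^2}\Big]g_k=0~~;~~u\equiv q-2=\frac{M^2(\varphi)+(\xi-\frac16)R}{h^2}\,,\label{modes}\ee
with the Bunch-Davies condition $g_k\to e^{-ik\eta}/\sqrt{2k}$ as $\eta\to-\infty$. The condensate obeys
\be h^2\big[\ddot\varphi+(3-2\ell)\dot\varphi\big]+\partial_\varphi V+\frac n2\,\partial_\varphi M^2\,\langle\sigma^2\rangle=0\,.\label{eom}\ee

\textbf{Renormalization:} With a cutoff on the physical momentum $k/a$, the divergences of $\langle\sigma^2\rangle$ are constant multiples of $1$, $M^2$ and $R$. They are absorbed in $V$. Subtracting them at a fixed physical scale $\mu$, and setting $x=-k\eta$ and $f=2k|g_k|^2$, we obtain
\be \langle\sigma^2\rangle=\frac{h^2}{4\pi^2}\Big[\Phi+\frac u2\ln\frac h\mu\Big]~~;~~\Phi=\int_0^\infty x\,dx\,\Big[f-1+\frac{u}{2x^2}\,\Theta(x-1)\Big]\,.\label{Phi}\ee
This agrees with covariant adiabatic subtraction\cite{parker} up to finite terms of the same three types. The quantity $\Phi$ is a functional of the history $q(N-\tau)$, $\tau\geq0$, and has no other dependence on time.

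For constant $q$ it takes the Bunch-Davies value\cite{bd}, which in this scheme is (see appendix (\ref{app:kernel}))
\be \Phi_0(q)=\frac{q-2}{4}\Big[\psi\big(\tfrac32+\nu\big)+\psi\big(\tfrac32-\nu\big)+1-2\ln2\Big]~~;~~\nu^2=\frac94-q\,.\label{Phi0}\ee
Here $\psi$ is the digamma function. We define the Coleman-Weinberg force and the memory $\R$ by
\be \partial_\varphi V_{\rm eff}=\partial_\varphi V+\frac{nh^2}{8\pi^2}\,\partial_\varphi M^2\Big[\Phi_0(q)+\frac u2\ln\frac h\mu\Big]~~;~~\R(N)=\Phi-\Phi_0\big(q(N)\big)\,.\label{Veff}\ee
A change of scheme affects $V_{\rm eff}$ but not $\R$.

\section{Response of the spectators}\label{sec:resp}

\subsection{Fading memory}

Fix $0<\qm\leq\qM$. We call a continuously differentiable history \emph{admissible} if
\be \qm\leq q\leq\qM~~;~~|\dot q|\leq\qm\,.\ee
Admissible histories form a convex set. Changes $w$ of the history are measured in the norm
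\be \|w\|=\sup_{\tau\geq0}e^{-\delta\tau}\big(|w|+|\dot w|\big)(N-\tau)~~;~~\delta=\frac\beta6~~;~~\beta=\min\Big\{\frac32,\frac{8\qm}{4\qm+27}\Big\}\,.\label{norm}\ee
Let $\Phi^{(l)}[q](w)$ be the integral (\ref{Phi}) for the history $q+\theta w$, with the integrand differentiated $l$ times in $\theta$ at $\theta=0$. In appendix (\ref{app:bounds}) we prove that for every admissible $q$
\be \big|\Phi^{(l)}[q](w)\big|\leq C\,\|w\|^l~~;~~l=0,1,2\,.\label{key}\ee
In this section and in the appendices, $C$ and the constants implied by $O(\cdots)$ depend only on $\qm$ and $\qM$. The norm allows $w$ to grow exponentially towards the past. Hence (\ref{key}) says that the spectators forget their history exponentially fast, without any expansion in the coupling.

\subsection{The memory kernel}

For constant $q$, appendix (\ref{app:kernel}) shows that
\be \Phi^{(1)}[q](w)=\Phi_0'(q)\,w(N)+\int_0^\infty\K(\tau;q)\,\dot w(N-\tau)\,d\tau\,,\label{lin}\ee
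where
\be \int_0^\infty e^{\delta\tau}|\K(\tau;q)|\,d\tau\leq C~~;~~\int_0^\infty e^{\delta\tau}|\K(\tau;q)-\K(\tau;q')|\,d\tau\leq C|q-q'|\,.\label{Kb}\ee
The Laplace transform of the kernel is
\be \widehat\K(s;q)=(s+3)\int\frac{d\rho(\omega)}{\omega\,[\omega+s(s+3)]}\,,\label{Khat}\ee
with a \emph{positive} measure $\rho$. It has a continuous part at $\omega=\kappa^2+9/4$, $\kappa>0$,
\be d\rho=\frac{\kappa\sinh\pi\kappa}{\pi}\,|B(i\kappa)|^2d\kappa~~;~~B(\zeta)=\frac{\Gamma(\frac34+\frac\zeta2)\,\Gamma(\frac34+\frac\zeta2+\nu)\,\Gamma(\frac34+\frac\zeta2-\nu)}{2\sqrt\pi\;\Gamma(\frac54+\frac\zeta2)}\,.\label{rho}\ee
For $3/4<\nu<3/2$ there is also a point mass $\rho_*$ at $\omega_*$, where
\be \omega_*=2\nu(3-2\nu)~~;~~\rho_*=\frac{4^{\nu-1}\,\Gamma^2(\nu)\,\Gamma(\frac32-\nu)}{\Gamma(2-\nu)\,\Gamma(2\nu-\frac32)}\,.\label{atom}\ee
We set $\rho_*=0$ otherwise. Up to normalization $\rho$ is the K\"all\'en-Lehmann measure of $\sigma^2$, known from refs.\cite{bros,marolf,akhmedov,loparco}. The appendix derives it directly for the kernel needed here.

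Now consider an admissible history with $|\dot q|\leq b$, and set $w=q-q(N)$. Then $w(N)=0$, $\|w\|\leq Cb$, and $q(N)+\theta w$ is admissible for $0\leq\theta\leq1$. Taylor's formula in $\theta$, with (\ref{key}) for the remainder, gives
\be \R(N)=\int_0^\infty\K\big(\tau;q(N)\big)\,\dot q(N-\tau)\,d\tau+O(b^2)\,.\label{adia}\ee
The total change of $q$ over the history need not be small.

\subsection{The friction function}

When $\dot q$ is nearly constant, (\ref{adia}) is close to $\G\dot q$, where $\G(q)=\widehat\K(0;q)$. Explicitly,
\be \G(q)=\frac3\pi\int_0^\infty\frac{\kappa\,\sinh(\pi\kappa)\,|B(i\kappa)|^2}{(\kappa^2+\frac94)^2}\,d\kappa+\frac{3\rho_*}{\omega_*^2}>0\,.\label{G}\ee
Three cases can be checked independently.

\textbf{Conformal spectators:} For $q=2$ the duplication formula gives $d\rho=\frac12\kappa\tanh(\pi\kappa)\,d\kappa$. Then
\be -\partial_\tau\K=\frac12K_0(\tau)~~;~~K_0(\tau)=\frac{e^{-\tau}}{e^\tau-1}~~;~~s\,\widehat\K=\frac12\big[\psi(s+2)-\psi(2)\big]\,,\label{conf}\ee
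so that $\G(2)=\pi^2/12-1/2$. As shown in the next section, $K_0$ is the bosonic kernel of ref.\cite{boy}.

\textbf{Light spectators:} As $q\to0$ the continuous part stays bounded, while $\rho_*\simeq3/q$ and $\omega_*\simeq2q$. Therefore $\G\simeq9/4q^3$. The stochastic equation\cite{staro} $\dot\Phi=1-2q\Phi/3$ has the slowly varying solution $\Phi=3/2q+9\dot q/4q^3+\cdots$, in agreement.

\textbf{Heavy spectators:} As $q\to\infty$ Stirling's formula gives $d\rho\simeq\frac12\sqrt{\kappa^2-4q}\,d\kappa$ for $\kappa^2>4q$. Therefore $\G\simeq1/8q$ and $\Ge\simeq3H\,n(\partial_\varphi M^2)^2/192\pi^2M^2$. This is $3H$ times the flat space one loop correction to the kinetic term\cite{iim}.

\section{The linearized equation and the Sudakov logarithms}\label{sec:lin}

In this section we take the model of ref.\cite{boy} in de Sitter space, including its massless Dirac fermion, and define
\be \alpha_s=\frac{\lambda^2}{4\pi^2H^2}~~;~~\alpha_f=\frac{y^2}{4\pi^2}\,.\ee
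For $\eta>\eta'$ the self-energies of that reference, which act on $a\varphi$, are $-\alpha_s/[\eta\eta'(\eta-\eta')]$ and $2\alpha_f/(\eta-\eta')^3$. With $\eta'=\eta e^\tau$ they add to $\ddot\varphi+3\dot\varphi$ the convolutions of $\varphi$ with
\be -\alpha_sK_0(\tau)~~\mathrm{and}~~\frac{2\alpha_f}{(e^\tau-1)^3}=\alpha_f\big(\partial_\tau^2+3\partial_\tau+2\big)K_0(\tau)\,.\label{kernels}\ee

\subsection{Bosonic fields:}
For $\varphi\propto e^{sN}$, equations (\ref{Phi},\ref{Phi0},\ref{lin},\ref{conf}) give the renormalized force
\be \frac{\lambda\langle\sigma^2\rangle}{H^2}=\alpha_s\,\mathcal L(s)\,\varphi~~;~~\mathcal L(s)=\psi(s+2)+\ln\frac{H}{2\mu}\,.\ee

\subsection{Fermion fields:}
The identity in (\ref{kernels}) is the homogeneous part of the covariant identity $(\Box+2H^2)\,d^{-4}=8\,d^{-6}$, where $d^2=a(\eta)a(\eta')[(\eta-\eta')^2-|\vec x-\vec x'|^2]\neq0$. Thus at separated points the fermionic self-energy is $-(y^2/\lambda^2)(\Box+2H^2)$ applied to the bosonic one. Applying this operator to the renormalized bosonic self-energy gives a covariant renormalization of the fermionic one. Any other covariant renormalization differs from it by multiples of $\varphi$ and $\Box\varphi$, which renormalize the mass and the field. The fermionic force is therefore $-\alpha_f(s+1)(s+2)\mathcal L(s)\varphi$.

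\subsection{Exact solution:}
It follows that $e^{sN}$ solves the linearized equation exactly when
\be s(s+3)+\frac{m^2}{H^2}+\big[\alpha_s-\alpha_f(s+1)(s+2)\big]\,\mathcal L(s)=0\,.\label{char}\ee
Choose $\mu$ so that $\mathcal L(0)=0$. For small $m/H$, $\alpha_s$ and $\alpha_f$, the implicit function theorem gives a unique root near $s=0$. The slow roll solution is
\be \varphi=\varphi(0)\,e^{-\Delta N_e}~~;~~\Delta=\frac{m^2/H^2}{3+(\alpha_s-2\alpha_f)(\frac{\pi^2}{6}-1)}+O\Big(\frac{m^4}{H^4}\Big)\,.\label{exact}\ee
This is the time dependence produced by a constant friction. For fermions its coefficient depends on the normalization of the field. In that case (\ref{char}) also has the usual Landau root at $\ln s\sim1/\alpha_f$, outside the domain of the one loop theory.

Ref.\cite{boy} instead holds fixed a short distance regulator in \emph{conformal} time, and subtracts at the conformal time scale $|\eta_0|$. This amounts to $\mu\propto1/a$, and replaces $\mathcal L(0)$ by $N$ plus a constant. To leading logarithmic order the slow roll equation becomes
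\be 3\dot\varphi=-\Big[\frac{m^2}{H^2}+(\alpha_s-2\alpha_f)N\Big]\varphi~~\Rightarrow~~\varphi=\varphi^{(0)}\exp\Big[-\frac{\alpha_s-2\alpha_f}{6}\,N^2\Big]\,.\ee
This reproduces both coefficients in (\ref{sud}), including their opposite signs.

The double logarithms thus describe a theory whose physical cutoff redshifts while its bare parameters stay fixed. That prescription breaks the symmetry $(\eta,\vec x)\to b(\eta,\vec x)$ of the action and of the state. It would make $\langle\sigma^2\rangle$ drift linearly in $N$ even for a constant condensate. A finite initial time cannot cause such a drift, because the kernels (\ref{kernels}) decay at least as $e^{-2\tau}$. That a comoving cutoff generates spurious logarithms was pointed out for the curvature spectrum by Senatore and Zaldarriaga\cite{sz}. The covariantly renormalized Yukawa self-energy was computed by Duffy and Woodard\cite{duffy}.

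\section{Non-linear dynamics during slow roll}\label{sec:main}

We return to scalar spectators and make no linearization. Write $\varphi=\Lambda\phi$, where $\Lambda$ is the scale on which $q$ and the force vary. Equation (\ref{eom}) is exactly
\be \ddot\phi+(3-2\ell)\dot\phi+\epsilon W+c\,q_\phi\,\R=0~~;~~\epsilon W=\frac{\partial_\varphi V_{\rm eff}}{h^2\Lambda}~~;~~c=\frac{nh^2}{8\pi^2\Lambda^2}\,.\label{full}\ee
Here $q$ and $W$ are smooth functions of $(\phi,N)$, and the subscripts $\phi,N$ denote partial derivatives. In de Sitter space there is no explicit dependence on $N$.

\textbf{Slow roll:} Fix $\qm$, $\qM$ and $Q\geq1$. With $\epsilon$ the slow roll parameter, we assume
\begin{align}
&\qm\leq q\leq\qM~~;~~|q_\phi|,|q_{\phi\phi}|\leq Q~~;~~|q_N|,|q_{\phi N}|\leq Q\epsilon~~;~~|q_{NN}|\leq Q\epsilon^2\,,\nonumber\\
&|W|,|W_\phi|\leq1~~;~~|W_N|,|\ell|,|\dot\ell|\leq\epsilon~~;~~c\leq c_{\rm max}\leq Q\,.\label{hyp}
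\end{align}
For $N\leq0$ the condensate is a prescribed $C^1$ function with $|\dot\phi|\leq Q\epsilon$, for example a constant. Equation (\ref{full}) is imposed for $N\geq0$. If (\ref{hyp}) holds only in an interval of $\phi$, we extend $q$ and $W$ beyond it, and by causality the results hold until $\phi$ leaves the interval. The coupling $c$ need not be small.

Define
\be \gamma=c\,q_\phi^2\,\G(q)~~;~~J=\epsilon W+c\,q_\phi\,q_N\,\G(q)~~;~~v_*=-\frac{J}{3+\gamma}~~;~~\mathcal E(N)=\epsilon^2+\epsilon\,e^{-\delta N/2}\,.\ee

\textbf{Main result:} \emph{There are constants $\epsilon_0$ and $C$, depending only on $\qm,\qM,Q$, such that for $\epsilon\leq\epsilon_0$ equation (\ref{full}) has a unique solution for all $N\geq0$. It satisfies $|\dot\phi|\leq C\epsilon$ and}
\be |\dot\phi-v_*(\phi,N)|\leq C\,\mathcal E(N)\,,\label{r1}\ee
\be \big|\ddot\phi+(3-2\ell+\gamma)\dot\phi+J\big|\leq C\,c\,\mathcal E(N)\,.\label{r2}\ee
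\emph{Let $\phi_{\rm loc}$ solve the local equation $\ddot\phi+(3-2\ell+\gamma)\dot\phi+J=0$ with the same $\phi(0)$ and $\dot\phi(0)$. Then}
\be |\phi-\phi_{\rm loc}|\leq C\,c_{\rm max}\,\epsilon\;e^{C\epsilon N}\,.\label{r3}\ee

In de Sitter space (\ref{r2}) is equation (\ref{mainintro}), with $\Ge=H\gamma$. The friction term is $O(c\epsilon)$ and the remainder is $O(c\epsilon^2)$. Over the $O(1/\epsilon)$ e-folds in which $\phi$ changes by order one, friction displaces the trajectory by $O(c)$, and the error (\ref{r3}) is smaller by a factor $\epsilon$.

The proof adapts the method of frozen coefficients\cite{desoer}. We write $v=\dot\phi$, and constants may now also depend on $Q$.

\subsection{Local existence}

Suppose $|v|\leq L\epsilon$, where $L\geq2Q$ will be chosen below. Then $|\dot q|=|q_\phi v+q_N|\leq Q(L+1)\epsilon$, so the history is admissible for small $\epsilon$. By (\ref{key}) with $l=0,1$ and convexity, $\Phi$ is bounded and Lipschitz on admissible histories. Hence (\ref{full}) is a retarded differential equation for $(\phi,v)$ whose right hand side is bounded and Lipschitz in the supremum norm. Picard iteration extends the solution uniquely, by a time step of fixed length, whenever $|v|\leq L\epsilon/2$ up to the present. Global existence follows once we show that
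\be |v|\leq L\epsilon~~\mathrm{on}~(-\infty,N_1]~~\Rightarrow~~|v(N_1)|\leq L\epsilon/2\,.\label{boot}\ee

\subsection{Stability at any coupling}

For constants $q\in[\qm,\qM]$ and $j\in[0,Q^3]$ consider
\be D(s)=s+3+j\,\widehat\K(s;q)=(s+3)\Big[1+j\int\frac{d\rho(\omega)}{\omega\,[\omega+s(s+3)]}\Big]\,.\ee
This function has no zeros in $\mathrm{Re}\,s\geq-\delta$. For $j=0$ this is evident, so let $j>0$. If $s$ is not real, then $\mathrm{Im}[s(s+3)]=(2\,\mathrm{Re}\,s+3)\,\mathrm{Im}\,s\neq0$. The bracket then has a non-zero imaginary part, because $\rho$ is positive. If $s$ is real, then $s(s+3)\geq-3\delta$. The support of $\rho$ lies above $3\delta$, since $\delta\leq1/4$ and $\omega_*=8\nu q/(3+2\nu)\geq4q/3>3\delta$. The bracket is then at least one.

By (\ref{Kb}), $\widehat\K$ is bounded and continuous in $(s,q)$ in this half plane. By compactness of the parameter range,
\be \Big|\frac{1}{D(s)}-\frac{1}{s+3}\Big|\leq\frac{C}{1+|s|^2}\,.\ee
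We invert the Laplace transform along $\mathrm{Re}\,s=-\delta$. The function $r(\tau)$ with transform $1/D$ then satisfies
\be |r(\tau)|\leq Ce^{-\delta\tau}~~;~~\int_0^\infty r(\tau)\,d\tau=\frac{1}{3+j\,\G(q)}\,.\label{res}\ee

\subsection{Freezing the coefficients}

Assume the left hand side of (\ref{boot}), and let a bar denote values at $(\phi(N_1),N_1)$. At an earlier time $N'$, each of $q,q_\phi,W,c$ differs from its barred value by at most $CL\epsilon(N_1-N')$. For $q_N$ the difference is at most $CL\epsilon^2(N_1-N')$. Insert (\ref{adia}) into (\ref{full}), replace all coefficients by their barred values and use (\ref{Kb}). For $0\leq N\leq N_1$ we obtain
\be \dot v+3v+\bar c\,\bar q_\phi^{\,2}\int_0^N\K(\tau;\bar q)\,v(N-\tau)\,d\tau=-\bar J+E(N)\,,\label{frozen}\ee
\be |E(N)|\leq C\epsilon\,e^{-\delta N}+CL^2\epsilon^2(1+N_1-N)\,.\ee
The first term in the bound is the memory of the prescribed past, $\tau>N$, where $|v|\leq Q\epsilon$. The second collects the freezing errors, the remainder in (\ref{adia}) and the term $2\ell v$. The constant $C$ does not depend on $L$ or $N_1$.

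Equation (\ref{frozen}) has constant coefficients. With $q=\bar q$ and $j=\bar c\,\bar q_\phi^{\,2}$ in (\ref{res}), its solution is
\be v(N_1)=r(N_1)\,v(0)+\int_0^{N_1}r(N_1-N)\,\big[E(N)-\bar J\,\big]\,dN\,.\ee
The exponential decay of $r$ absorbs the linear growth of $E$ towards the past. Therefore, for some $C_1$ independent of $L$,
\be |v(N_1)-\bar v_*|\leq C_1\epsilon\,e^{-\delta N_1/2}+C_1L^2\epsilon^2~~;~~|\bar v_*|\leq C_1\epsilon\,.\ee
Choose $L=\max(2Q,8C_1)$ and then $\epsilon_0\leq1/(4C_1L)$. This proves (\ref{boot}), and with it global existence and (\ref{r1}).

\subsection{The local equation}

By (\ref{Kb}) $\G$ is Lipschitz, so $v_*$ changes at a rate $O(\epsilon^2)$ along the trajectory. The bound (\ref{r1}) also holds trivially for negative $N$. Consequently
\be |\dot q(N-\tau)-\dot q(N)|\leq C\epsilon^2(1+\tau)+C\epsilon\,e^{-\delta(N-\tau)/2}\,.\ee
Inserting this in (\ref{adia}) gives $|\R-\G(q)\dot q|\leq C\mathcal E$, which together with (\ref{full}) is (\ref{r2}).

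To compare the trajectories, set $A=3-2\ell+\gamma$. For small $\epsilon$ we have $A\geq2$ and $|A_N|,|J_\phi|\leq C\epsilon$. The variable $p=\dot\phi+\int^\phi A\,d\phi'$ obeys $\dot p=\int^\phi A_N\,d\phi'-J$, exactly for $\phi_{\rm loc}$ and up to the remainder (\ref{r2}) for $\phi$. Let $\tilde\phi$ and $\tilde p$ be the differences between the two solutions. Then $d\tilde\phi/dN=\tilde p-\tilde A\tilde\phi$, where $\tilde A\geq2$ is an average of $A$. It follows that
\be |\tilde\phi(N)|\leq\frac12\sup_{[0,N]}|\tilde p|~~;~~|\tilde p(N)|\leq C\epsilon\int_0^N|\tilde\phi|\,dN'+C\,c_{\rm max}\,\epsilon\,(1+\epsilon N)\,.\ee
Gronwall's inequality gives (\ref{r3}) and completes the proof.

\subsection{The cubic coupling}

For the bosonic model of ref.\cite{boy} take $\phi=2\lambda\varphi/H^2$. Then $q=2+\phi$ and $c=2\alpha_s$. When $m/H$ and $\lambda/H$ are small, (\ref{hyp}) holds on any fixed compact interval in $\phi>-2$, and
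\be \Ge=\frac{\lambda^2}{2\pi^2H}\,\G\Big(2+\frac{2\lambda\varphi}{H^2}\Big)\,.\ee
For $\lambda\varphi\ll H^2$ this tends to $(\pi^2/6-1)\lambda^2/4\pi^2H$, in agreement with (\ref{exact}).

\section{Particle production to all orders}\label{sec:part}

Consider a constant condensate in the same model, so that $u=2\lambda\varphi/H^2$ and $\nu^2=1/4-u$. Write $g_k=g(x)/\sqrt{2k}$. In the free particle basis of ref.\cite{boy} the occupation number is
\be n_k=\frac14\big(|g|^2+|g'|^2-2\big)=\frac14\Big[\frac{f''}{2}+\Big(2+\frac{u}{x^2}\Big)f-2\Big]\,,\ee
where we used the mode equation. It decays as $x^{-4}$, and $x^2n_k$ is integrable at $x=0$ for $\mathrm{Re}\,\nu<1$. We integrate term by term with the analytically continued Mellin transform $F(p)$ of $f$, given in (\ref{mellin}). This yields
\be \int_0^\infty x^2n_k\,dx=\frac{(1+u)F(1)+2F(3)}{4}~~;~~F(1)=-\nu\cot\pi\nu~~;~~F(3)=-\frac23\Big(u+\frac34\Big)F(1)\,.\ee
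The number of particles per physical volume is therefore
\be \frac{H^3}{2\pi^2}\int_0^\infty x^2n_k\,dx=\frac{\lambda\varphi H}{12\pi^2}\;\nu\cot\pi\nu\,.\ee
For small $u$ this tends to $\lambda^2\varphi^2/12\pi H$, the result of ref.\cite{boy}. The density is constant, so the growth of the total number as $e^{3N_e}$ is that of the physical volume.

\section{Discussion:}\label{sec:disc}

\textbf{General lessons:} During slow roll a local friction term is correct, but its coefficient is not the Minkowski decay rate. On the second point we agree with ref.\cite{boy}. For a conformal spectator and small $\lambda\varphi/H^2$, the ratio of $\Ge$ to the rate $\lambda^2/8\pi m$ is $(\pi/3-2/\pi)\,m/H$. Equation (\ref{Khat}) explains the difference. The response depends on $s$ through $s(s+3)$, the eigenvalue of $\Box/H^2$, and $\Ge$ is $3H$ times the slope of the self-energy at $\Box=0$.

\vspace{1mm}
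\textbf{The sign of the friction:} The coefficient defined in equation (59) of ref.\cite{cerne} equals $\G/8\pi^2H$ in our notation. By (\ref{G}) it is positive for every mass, contrary to the sign reported there from numerical integration. Our sign agrees with the three independent cases in section (\ref{sec:resp}).

\vspace{1mm}
\textbf{Departures from de Sitter space:} A slowly varying expansion rate adds the local force $c\,q_\phi q_N\G$. It also makes $V_{\rm eff}$ depend on time, in particular through $\ln(h/\mu)\simeq\mathrm{const}+\ell N$. This logarithm is physical and is of the type found in ref.\cite{glavan}. It is suppressed by the slow roll parameter $\ell$ and vanishes in de Sitter space.

\vspace{1mm}
\textbf{Limitations:} The main result concerns the mean field equation on a prescribed geometry. It does not include inflaton or metric fluctuations, and we do not solve the Friedmann equation. Its constants are not uniform as $\qm\to0$, where the memory time $3/2q$ diverges, and we have not tracked their dependence on $\qM$. The flatness conditions (\ref{hyp}) apply to $V_{\rm eff}$, so strong friction requires $V$ to cancel most of the Coleman-Weinberg force. Fermions are treated only in the linearized approximation.

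\section{Conclusions}\label{sec:conc}

Massive scalar spectators in the Bunch-Davies state forget their history exponentially fast, and their spectral measure is positive. From these two properties we proved that the non-linear mean field equation reduces during slow roll to a local one, with the positive friction (\ref{mainintro},\ref{G}) and the error bounds (\ref{r1}-\ref{r3}). The reduction holds to all orders in the coupling and for arbitrarily many e-folds. The Sudakov factor of the linearized theory results from a comoving cutoff, and covariant renormalization replaces it by the single exponential (\ref{exact}). The extension to non-linear Yukawa couplings and to a dynamical metric remains open.

\appendix
\section{Bounds on the mode functions}\label{app:bounds}

We prove (\ref{key}). Fix the observation time $N$ and the mode $x$, and label earlier times by $z=xe^\tau$. Equation (\ref{modes}) becomes
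\be g_\pm''+(1+P)\,g_\pm=0~~;~~P=\frac{u}{z^2}~~;~~g_\pm\to e^{\pm iz}~~\mathrm{as}~z\to\infty\,,\ee
and $f=g_+g_-$. This defines $f$ also for complex histories. Normalize $\|w\|=1$, and replace $u$ by $u+\theta w$ with $\theta$ in the complex disc
\be |\theta|\leq\min(1,x^\delta)\,.\label{disc}\ee
We bound $f$ uniformly in this disc, and then use Cauchy's estimate for the $\theta$ derivatives.

\subsection{Subhorizon evolution}

Let $z\geq z_0=\max(1,x)$ and $\varrho=(z/z_0)^\delta$. By (\ref{norm},\ref{disc}) we have $|P|\leq C\varrho z^{-2}$ and $|P'|\leq C\varrho z^{-3}$. Since $\delta\leq1/4$, the iteration of
\be g_\pm(z)=e^{\pm iz}-\int_z^\infty\sin(z'-z)\,P(z')\,g_\pm(z')\,dz'\label{volt}\ee
converges and is holomorphic in $\theta$. It shows that $g_\pm$ and $g'_\pm$ differ from their free values by $O(\varrho/z)$. Hence $f$ is bounded and $f'=O(\varrho/z)$.

The product $f$ satisfies $f'''+4f'=-S$ with $S=4Pf'+2P'f$. Also $f\to1$ and $f',f''\to0$ at infinity. Therefore
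\be f(z)=1+\frac14\int_z^\infty\big[1-\cos2(z'-z)\big]\,S(z')\,dz'\,.\label{third}\ee
We have $S=O(\varrho^2z^{-3})$, so (\ref{third}) gives $f-1,\,f'=O(\varrho^2z^{-2})$. This in turn gives $S=2P'+O(\varrho^3z^{-4})$. For $x\geq1$ we evaluate (\ref{third}) at $z=x$ and obtain
\be f-1+\frac{u(N)}{2x^2}=\frac{1}{2x^2}\int_0^\infty e^{-2\tau}\cos\big[2x(e^\tau-1)\big]\,(\dot u+2u)(N-\tau)\,d\tau+O(x^{-3})\,.\label{uv}\ee
The separation of the first Born term from a convergent remainder follows ref.\cite{baacke}.

The remainder is holomorphic in $|\theta|\leq1$, so its derivatives at $\theta=0$ are also $O(x^{-3})$. They are integrable against $x\,dx$. The integral of the first term over $x\geq1$ is
\be -\frac12\int_0^\infty e^{-2\tau}\,\mathrm{Ci}(2e^\tau-2)\,(\dot u+2u)(N-\tau)\,d\tau\,.\label{ci}\ee
The upper limit in $x$ is removed by dominated convergence, since the cosine integral is bounded at infinity and logarithmic at zero. The expression (\ref{ci}) is linear in the history and bounded in the norm (\ref{norm}). Thus the modes $x\geq1$ satisfy (\ref{key}).

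\subsection{Superhorizon evolution}

Let $x<1$. For $x\leq z\leq1$ put $t=-\ln z$ and $Y=z\,g_\pm$. Derivatives in $t$ and in $N$ coincide, and
\be \ddot Y+3\dot Y+(q+p)\,Y=0~~;~~p=z^2+\theta w~~;~~|p|\leq e^{-2t}+e^{-\delta t}\,,\ee
where $q$ is the real admissible history. The bound on $p$ is the reason for the choice (\ref{disc}). The data at $t=0$ are bounded by the previous subsection. Define
\be \mathcal H=\big|\dot Y+\tfrac32Y\big|^2+\big(q+\tfrac94\big)|Y|^2\,.\ee
Differentiating,
\be \dot{\mathcal H}=-3|\dot Y|^2-(3q-\dot q)|Y|^2-2\,\mathrm{Re}\Big[p\,Y\big(\dot Y+\tfrac32Y\big)^*\Big]\leq\Big(-\beta+\frac23|p|\Big)\mathcal H\,.\label{lyap}\ee
For the inequality we used $\dot q\leq q$ and
\be 3|Y|\,\big|\dot Y+\tfrac32Y\big|\leq\mathcal H\leq2|\dot Y|^2+\big(q+\tfrac{27}{4}\big)|Y|^2\,.\ee
Since $p$ is integrable, $\mathcal H\leq Ce^{-\beta t}$, and so $|f|\leq Cx^{\beta-2}$ at $z=x$. Cauchy's estimate on the disc (\ref{disc}) gives
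\be \big|\partial_\theta^lf\big|_{\theta=0}\leq C\,x^{\beta-2-l\delta}\,.\ee
This is integrable against $x\,dx$ on $(0,1)$ for $l\leq2$, which completes the proof of (\ref{key}).

Adding to $q$ a complex constant of modulus at most $\beta/2$ only replaces $\beta$ by $2\beta/3$ in these bounds. Hence, for constant $q>0$, $\Phi_0(q)$ and $\Phi^{(1)}[q](w)$ are analytic in $q$.

\section{The memory kernel and static integrals}\label{app:kernel}

\subsection{Existence of the kernel}

For constant $q$ the mode function is $g(z)=g_+(z)=\sqrt{-2iz/\pi}\,K_\nu(-iz)$. First order perturbation theory gives
\be \partial_\theta f=\int_x^\infty\mathrm{Im}\big[g^2(x)\,g^{*2}(z)\big]\,w\,\frac{dz}{z^2}\,.\label{born}\ee
If $w(N)=0$, an integration by parts turns this into an integral of $\dot w$ against a function of $\tau$. The same is true of (\ref{ci}) and of the remainder in (\ref{uv}). The bounds of appendix (\ref{app:bounds}) hold for every $w$ with $|\dot w|\leq e^{\delta\tau}$. They therefore bound the norms of these functions in $L^1(e^{\delta\tau}d\tau)$, integrably in $x$. Fubini's theorem gives (\ref{lin}) and the first inequality in (\ref{Kb}), the term $\Phi_0'w(N)$ being the response to a constant $w$. The second inequality follows by polarizing (\ref{key}) with $l=2$ and taking one argument constant.

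\subsection{Spectral representation}

First let $\mathrm{Re}\,\nu<3/4$, and let $w$ be smooth with compact support in $\tau>0$. With $\mathcal A(x)=x^{1/2}g^2(x)$, equation (\ref{born}) gives
\be \Phi^{(1)}[q](w)=\int_0^\infty\frac{dx}{x}\int_0^\infty d\tau\,e^{-3\tau/2}\,w(N-\tau)\,\mathrm{Im}\big[\mathcal A(x)\mathcal A^*(xe^\tau)\big]\,.\label{auto}\ee
Replace $g(x)$ by $g(xe^{i\vartheta})$ with $0<\vartheta\leq\pi/2$, so that $\mathcal A$ decays at both ends. Rotating the contour to the imaginary axis and using formula 6.576.4 of ref.\cite{gr},
\be \int_0^\infty\frac{dx}{x}\,x^\zeta\mathcal A(x)=e^{i(\frac\pi2-\vartheta)(\zeta+\frac12)}\,\frac2\pi\int_0^\infty z^{\zeta+\frac12}K_\nu^2(z)\,dz=e^{i(\frac\pi2-\vartheta)(\zeta+\frac12)}B(\zeta)\,.\ee
Parseval's identity turns the $x$ integral in (\ref{auto}) into
\be \int_{-\infty}^\infty\frac{d\kappa}{2\pi}\,e^{-(\pi-2\vartheta)\kappa}\,|B(i\kappa)|^2\sin\kappa\tau\,.\ee
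We may let $\vartheta\to0$ on both sides. In (\ref{auto}) the oscillatory $\tau$ integral decays faster than any power of $x$. On the other side $|B(i\kappa)|^2\simeq\pi e^{-\pi|\kappa|}$, and the Fourier transform of $w$ decays rapidly. Comparing with (\ref{lin}) we obtain, as distributions on $\tau>0$,
\be \partial_\tau\K=-e^{-3\tau/2}\int d\rho\;\frac{\sin\kappa\tau}{\kappa}~~\Rightarrow~~\K=e^{-3\tau/2}\int\frac{d\rho}{\omega}\Big(\cos\kappa\tau+\frac{3}{2\kappa}\sin\kappa\tau\Big)\,.\ee
The integration constant vanishes because both sides are integrable. The Laplace transform of this expression is (\ref{Khat}) with the measure (\ref{rho}).

For real $s>0$ the result can be written as
\be s\,\widehat\K=\int_{-i\infty}^{i\infty}\frac{d\zeta}{2\pi i}\,\zeta\sin(\pi\zeta)B(\zeta)B(-\zeta)\Big[\frac{1}{(s+\frac32)^2-\zeta^2}-\frac{1}{\frac94-\zeta^2}\Big]\,.\ee
The left hand side is analytic in $q$, so we continue to $3/4<\nu<3/2$. Only the poles at $\pm\zeta_*$, with $\zeta_*=2\nu-3/2$, cross the contour. The duplication and reflection formulas give
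\be \mathop{\mathrm{Res}}_{\zeta=\zeta_*}B=\frac{2^{2\nu-1}\Gamma^2(\nu)}{\pi}~~;~~\sin(\pi\zeta_*)B(-\zeta_*)=-\frac{\pi\,\Gamma(\frac32-\nu)}{4\,\Gamma(2-\nu)\,\Gamma(1+\zeta_*)}\,.\ee
The two poles contribute equally and add $\rho_*[1/\omega_*-1/(\omega_*+s(s+3))]$, where $\omega_*=9/4-\zeta_*^2$. This is the point mass (\ref{atom}). The case $\nu=3/4$ follows by continuity, and complex $s$ by analyticity.

\subsection{Static integrals}

For constant $q$, Nicholson's formula\cite{dlmf} gives $f=(4x/\pi)\int_0^\infty K_0(2x\sinh t)\cosh(2\nu t)\,dt$, where $K_0$ is now the Bessel function. Integrating over $x$ and then over $t$,
\be F(p)=\int_0^\infty x^{p-1}f\,dx=\frac{\cos\pi\nu}{2\pi^{3/2}}\,\Gamma\Big(-\frac p2\Big)\Gamma\Big(\frac{p+1}{2}\Big)\Gamma\Big(\frac{p+1}{2}+\nu\Big)\Gamma\Big(\frac{p+1}{2}-\nu\Big)\,.\label{mellin}\ee
This holds for $2|\mathrm{Re}\,\nu|-1<\mathrm{Re}\,p<0$ and is extended by analytic continuation. The definition (\ref{Phi}) implies $F(p)=u/[2(p-2)]+\Phi_0+O(p-2)$. Expanding (\ref{mellin}) about $p=2$ gives (\ref{Phi0}).

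\end{document}
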